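\documentclass[a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Angle-Monotone Graphs in Every Dimension:\\ Size Bounds and Local Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polygonal path has \emph{width} $\gamma$ if no two of its edge vectors make an angle larger than $\gamma$. A geometric graph is \emph{angle-monotone of width $\gamma$} if such paths join all pairs of vertices. Sparse graphs of this kind have so far been constructed only in the plane. We prove that, in every fixed dimension $d\ge3$, linear size can be guaranteed exactly when $\gamma>90^\circ$.

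For any $n$ points in $\R^d$ we construct a graph with $O(n/\alpha^{d-1})$ edges in which a 1-local algorithm finds paths of width $90^\circ+\alpha$ and stretch factor $1+\alpha$, getting closer to the destination at each step. This size is optimal for the stretch factor alone.

When only the width is prescribed, we show that the exponent drops by about half. In every even dimension $d\ge 4$, the worst-case size is $\min\{n^2,n/\alpha^{d/2-1}\}$ up to a polylogarithmic factor. In odd dimensions we determine the exponent to within $1$.

Finally, for every fixed $\gamma>0$, we show that $O(n)$ Steiner points and edges suffice to join all pairs of vertices, Steiner points included, by paths of width $\gamma$. This settles a question of Lubiw and Mondal.
\end{abstract}

\section{Introduction}

A geometric spanner joins every two points by a path of small \emph{stretch factor}, the ratio of the length of the path to the distance between its ends. A short path can still turn back on itself. Angle-monotone graphs, introduced by Dehkordi, Frati and Gudmundsson~\cite{DFG} and developed by Bonichon et al.~\cite{BBC}, control the directions of the edges instead. A path is \emph{angle-monotone of width $\gamma$} if any two of its edges, oriented along the path, make an angle of at most $\gamma$. A graph is angle-monotone of width $\gamma$ if it contains such a path between any two vertices. Width $90^\circ$ is of special interest, because a point travelling along such a path approaches all later points of the path, in either direction of travel. That is, the path has \emph{increasing chords}~\cite{ACGLP}.

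Lubiw and Mondal~\cite{LM} set the goal of building sparse graphs in which a local algorithm finds short paths that keep approaching the destination, and they pursued it through angle-monotone graphs in the plane. We pursue it in every fixed dimension, and we ask how many edges each width requires.

\paragraph{Constructing Angle-Monotone Graphs}
In the plane, Gabriel triangulations have width $90^\circ$~\cite{DFG} and half-$\Theta_6$-graphs have width $120^\circ$~\cite{BBC}. For arbitrary planar point sets, Lubiw and Mondal~\cite{LM} achieved width $90^\circ$ with $O(n^2\log\log n/\log n)$ edges, and width $90^\circ+\alpha$ with $O(n/\alpha)$ edges. The latter proof grows one path from each end and shows that the two paths meet, an argument that is specific to the plane. We know of no earlier construction of sparse angle-monotone graphs for $d\ge3$. There is a known obstruction: a graph of width $90^\circ$ contains the Gabriel graph, which can have $\Omega(n^2)$ edges in $\R^3$~\cite{CEG}.

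\paragraph{Local Routing}
The $\Theta$-graphs in $\R^d$ have stretch factor $1+\alpha$ with $O(n/\alpha^{d-1})$ edges~\cite{RS}. Le and Solomon~\cite{LS} proved that this size is optimal: for small $\alpha=\Omega(n^{-1/(d-1)})$, some set of $n$ points requires $\Omega(n/\alpha^{d-1})$ edges for stretch factor $1+\alpha$. The usual cone routing finds short paths in $\Theta$-graphs, but their width can be large~\cite{LM}. Lubiw and Mondal gave a 2-local algorithm that finds paths of width $90^\circ+\alpha$ in their graphs. Its \emph{routing ratio}, the largest stretch factor of a path it finds, is at most $1/\cos(45^\circ+\alpha/2)$, a bound that exceeds $\sqrt2$.

Our algorithm is \emph{1-local}: each move is a function of the coordinates of the current vertex, its neighbors, the source and the destination. It uses no labels, tables or memory. Unlike the algorithm of~\cite{LM}, it does read the source.

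\paragraph{Steiner Points}
In the plane, $O(n)$ Steiner points suffice for width $90^\circ$~\cite{ACGLP,DFG}. For smaller widths, the construction of~\cite{LM} has a size that depends on the coordinates of the points, and Open Question~3 of that paper asks for the smallest width attainable with $o(n^2)$ edges. Recently, Bhore et al.~\cite{BKM} built noncrossing networks of linear size with paths of any fixed width between the \emph{input} points. An angle-monotone graph must also provide such paths between the Steiner points.

\paragraph{Contributions}
Throughout, $S$ is a set of $n\ge2$ points in $\R^d$, not necessarily in general position, and hidden constants depend only on $d$. The \emph{size} of a graph is its number of edges. The parameter $\alpha$ is in radians, and $0<\alpha\le1/2$ unless stated otherwise.

\textbf{1.} For every $d\ge2$ we construct a graph of size $O(n/\alpha^{d-1})$ and a 1-local algorithm that finds paths of width $90^\circ+\alpha$ in it. The routing ratio is at most $1+\alpha$, and every step gets closer to the destination (Theorem~\ref{thm:route}). Thus spanners of optimal size can be made angle-monotone. For $d=2$ the size is that of~\cite{LM}, and the bound on the routing ratio now tends to $1$.

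\textbf{2.} Let $f_d(n,\alpha)$ be the smallest size that suffices for width $90^\circ+\alpha$ on every set of $n$ points in $\R^d$. For $d\ge3$ we prove (Theorems~\ref{thm:upper} and~\ref{thm:lower})
\[
\Omega\big(\min\{n^2,\;n/\alpha^{\lfloor d/2\rfloor-1}\}\big)\;\le\; f_d(n,\alpha)\;\le\; O\big(n\log^{3d}n\,/\,\alpha^{\lceil d/2\rceil-1}\big).
\]
The exponents agree in every even dimension. A gap remains in odd dimensions; for $d=3$ we raise the lower exponent to $2/3$, against an upper exponent of $1$. The upper bound uses paths of at most two edges.

\textbf{3.} For every $d\ge 2$ and every fixed $\gamma>0$, some superset of $S$ carries an angle-monotone graph of width $\gamma$ with $O(n)$ vertices and edges (Theorem~\ref{thm:steiner}). As in~\cite{LM}, edges may cross. This answers their Open Question~3: every positive width is attainable.

\section{Linear-Size Graphs of Width $(90^\circ+\alpha)$}
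\label{sec:linear}

We first define the \emph{chain graph} of a point set, which has linear size and will serve pairs of points that are roughly above one another. We then take one chain graph for each of $O(1/\alpha^{d-1})$ directions. Taking a union of rotated layers follows~\cite{LM}. Applying a linear map to each layer, so that a narrow cone becomes a wide one, is a device used for Steiner spanners, for example in~\cite{BKM}.

\subsection{Dyadic Cubes}

For $x\in\R^d$ and $j\in\Z$, let $[x]_j=\lfloor x/2^j\rfloor\in\Z^d$, rounding each coordinate. The \emph{cube of level $j$} containing $x$ is $Q_j(x)=2^j([x]_j+[0,1)^d)$. A cube of level $j$ is \emph{$b$-active} if it contains a point $p\in S$ such that $2^j\le|pq|\le b2^j$ for some $q\in S$. The following count is a form of the linear bound for well-separated pair decompositions~\cite{CK}.

\begin{lemma}\label{lem:active}
For each constant $b\ge1$, the number of $b$-active cubes is $O(n)$.
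\end{lemma}
\begin{proof}
Let $N_j=S$ for all sufficiently small $j$. Inductively, let $N_j$ be a maximal subset of $N_{j-1}$ with pairwise distances at least $2^j$. Every point of $S$ is at distance less than $2^{j+1}$ from $N_j$.

Take a $b$-active cube of level $j$, with $p,q$ as in the definition. Choose $p',q'\in N_{j-2}$ with $|pp'|,|qq'|<2^{j-1}$. Then $0<|p'q'|<(b+1)2^j$, so one of $p',q'$ is missing from $N_{j+a}$, where $a=\lceil\log_2(b+1)\rceil$. Charge the cube to that point. A point belongs to $N_{j-2}\setminus N_{j+a}$ for at most $a+2$ values of $j$, and for each of them it is within $(b+1)2^j$ of only $O(1)$ cubes of level $j$.
\end{proof}

\subsection{Chain Graphs}

Write $x=(\bar x,h(x))$, where $\bar x\in\R^{d-1}$ is the \emph{horizontal part} of $x$ and $h(x)$ is its \emph{height}. We order points by height and break ties lexicographically. The words \emph{lower} and \emph{lowest} refer to this order.

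Let $M=6d$. For distinct points $p,q$, the \emph{level} $\ell(p,q)$ is the largest $j$ for which $\|[q]_j-[p]_j\|_\infty\ge M$. With $j=\ell(p,q)$, the \emph{type} of the pair is $z(p,q)=[q]_j-[p]_j$. Since $j$ is maximal,
\[
M\le\|z(p,q)\|_\infty\le 2M-1,
\]
so there are $O(1)$ types. Moving $p$ within $Q_j(p)$ and $q$ within $Q_j(q)$ changes neither the level nor the type.

Fix $p\in S$ and a type $z$. Let $j_1<\dots<j_r$ be the values of $\ell(p,q)$ over all $q\in S$ with $z(p,q)=z$. The points that give the value $j_i$ are precisely the points of $S$ in the cube
\[
C_i=Q_{j_i}(p)+2^{j_i}z .
\]
Let $p_i$ be the lowest of them, and put $p_0=p$ and $C_0=\{p\}$. We call $p_0,\dots,p_r$ the \emph{$z$-chain} of $p$.

The \emph{chain graph} of $S$ has the following edges. In every chain, each $p_i$ is joined to $p_{i+1}$, and also to the first later point of the chain that is lower than $p_i$, whenever these points exist.

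\begin{lemma}\label{lem:size}
The chain graph has $O(n)$ edges.
\end{lemma}
\begin{proof}
The index $i=0$ contributes $O(1)$ edges for each $p$. For $i\ge1$, the sequence $p_i,\dots,p_r$ is determined by $z$ and the cube $Q_{j_i}(p)$, and hence so are the two edges defined for $p_i$. The pair $p,p_i$ shows that this cube is $2M\sqrt d$-active. Now apply Lemma~\ref{lem:active}.
\end{proof}

\begin{lemma}\label{lem:chain}
The $z$-chain of $p$ has the following properties.
\begin{enumerate}
\item[(a)] If $0\le a<i$, $x\in C_a$ and $y\in C_i$, then $y-x=\lambda(z+\xi)$, where $\lambda\ge2^{j_i-1}$ and $\|\xi\|_\infty\le3$.
\item[(b)] If $j\ge j_i$ and $C_i\subseteq Q_j(p)$, then $C_a\subseteq Q_j(p)$ for all $a\le i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) With the convention $2^{j_0}=0$, we have $x-p=2^{j_a}(z+\xi')$ and $y-p=2^{j_i}(z+\xi'')$, where $\|\xi'\|_\infty,\|\xi''\|_\infty\le1$. Subtract, and take $\lambda=2^{j_i}-2^{j_a}$. The bounds follow from $2^{j_a}\le2^{j_i-1}$.

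(b) For $a\ge1$, a point of $C_a$ has the form $y+2^{j_a}z$ with $y\in Q_{j_a}(p)\subseteq Q_{j_i}(p)$. It lies on the segment from $y$ to $y+2^{j_i}z\in C_i$, and both ends of that segment lie in $Q_j(p)$.
\end{proof}

\subsection{Layered Chain Graphs}

Put $\varepsilon=\alpha/(3\sqrt d)$. Fix, independently of $S$, a list $U$ of $O(1/\alpha^{d-1})$ unit vectors such that every direction is within angle $\arctan(\varepsilon/4)$ of one of them. For each $u\in U$, fix orthonormal coordinates in which $u$ points vertically upward, and define
\[
\varphi_u(x)=(\bar x/\varepsilon,\;h(x)).
\]
The layer $G_u$ joins $p,q\in S$ when $\varphi_u(p)$ and $\varphi_u(q)$ are adjacent in the chain graph of $\varphi_u(S)$. The \emph{layered chain graph} $H_\alpha$ is the union of all the layers. By Lemma~\ref{lem:size}, its size is $O(n/\alpha^{d-1})$. Its angle-monotonicity will follow from the routing algorithm.

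\section{Local Routing in Layered Chain Graphs}
\label{sec:routing}

\begin{theorem}\label{thm:route}
Let $d\ge2$. The graph $H_\alpha$ has $O(n/\alpha^{d-1})$ edges. For any distinct $s,t\in S$, a 1-local algorithm finds a path from $s$ to $t$ in $H_\alpha$ of width $90^\circ+\alpha$ and length at most $(1+\alpha)|st|$. Each vertex of the path is closer to $t$ than its predecessor.
\end{theorem}

The route has two phases. The first climbs almost vertically to the lowest point of a small box around $t$. The second stays in the box, never descends, and keeps an almost constant direction.

\paragraph{Algorithm $\mathcal R$ (Chain Routing)}
Let $u$ be the first vector of $U$ within angle $\arctan(\varepsilon/4)$ of $t-s$. Levels, types, cubes, chains and the order of points now refer to the images under $\varphi_u$. Put $\ell=\ell(s,t)$, $z=z(s,t)$ and $Q=Q_\ell(t)$, and set $\ell(s,s)=-\infty$. At the current vertex $x\ne t$, proceed as follows.
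\begin{itemize}
\item \emph{Phase 1: $x\notin Q$.} Among the neighbors $y\neq s$ of $x$ with $z(s,y)=z$ and $\ell(s,y)>\ell(s,x)$, keep those that minimize $\ell(s,y)$. Move to the lowest of them.
\item \emph{Phase 2: $x\in Q$.} Move to the lowest neighbor $y$ of $x$ such that either $y=t$, or $z(t,y)=z(t,x)$ and $\ell(t,y)<\ell(t,x)$.
\end{itemize}
The algorithm need not know which layer an edge belongs to. We will see that the best candidate in all of $S$ is a neighbor in $G_u$, so the other layers cannot affect its choice.

\begin{proof}[Proof of Theorem~\ref{thm:route}]
\emph{Delivery.} The cube $Q$ is one of the cubes of the $z$-chain of $s$, and consecutive points of that chain are adjacent. So Phase 1 follows the chain until it reaches $c$, the lowest point of $S$ in $Q$.

Suppose that $c\ne t$. Let $z'=z(t,c)$, and let $t=t_0,t_1,\dots$ be the $z'$-chain of $t$. Since $c,t\in Q$, we have $\ell(t,c)<\ell$. The cube of this chain that contains $c$ therefore lies in $Q$, and so $c=t_i$ for some $i$. By Lemma~\ref{lem:chain}(b), $t_i$ is lower than $t_0,\dots,t_{i-1}$.

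Assume that the current vertex is $t_a$, where $1\le a\le i$, and that it is lower than $t_0,\dots,t_{a-1}$. Let $t_b$ be the lowest of $t_0,\dots,t_{a-1}$. Then $t_a$ is the first point after $t_b$ that is lower than $t_b$, so they are adjacent. Also, $t_b$ is the lowest point of $S$ that meets the condition of Phase 2. The algorithm thus moves to $t_b$, which lies in $Q$ and is lower than all earlier points of the chain. By induction it reaches $t$, and the height never decreases in Phase 2.

\emph{Width.} From now on, lengths and angles are measured in the original space. Call a type $\zeta$ \emph{steep} if $\|\bar\zeta\|_\infty<M$, in which case $|h(\zeta)|\ge M$. If $\zeta$ is steep and $\|\xi\|_\infty\le3$, then the vector $v=\varphi_u^{-1}(\zeta+\xi)$ satisfies
\begin{equation}\label{eq:steep}
|\bar v|\le\varepsilon\sqrt d\,\frac{M+3}{M-3}\,|h(v)|\le\frac{2\alpha}{3}\,|h(v)| .
\end{equation}
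The horizontal part of $\varphi_u(t-s)$ has length at most a quarter of its height. Hence $\|\bar z\|_\infty\le1+2M/4<M$, so $z$ is steep and $h(z)\ge M$. By Lemma~\ref{lem:chain}(a), every edge of Phase 1 ascends and satisfies \eqref{eq:steep}. It is therefore within angle $2\alpha/3$ of $u$.

Every edge of Phase 2 is a positive multiple of $-\varphi_u^{-1}(z'+\xi)$ for some $\|\xi\|_\infty\le3$, and it does not descend. If $z'$ is steep, these edges also satisfy \eqref{eq:steep}. Otherwise $|\bar z'|\ge6d$ while $|\bar\xi|\le3\sqrt d$, so their horizontal parts are within $45^\circ$ of $-\bar z'$. In both cases, the edges of Phase 2 have nonnegative inner products with one another and with $u$. So any two edges of the route make an angle of at most $90^\circ+2\alpha/3$.

\emph{Length.} The heights of the edge vectors are nonnegative. Their sum is $\Delta=h(t)-h(s)$, and $(M-1)2^\ell\le\Delta\le|st|$. The horizontal parts of the edges that satisfy \eqref{eq:steep} have total length at most $2\alpha\Delta/3$. If $z'$ is not steep, the horizontal parts in Phase 2 have total length at most
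\[
\sqrt2\,|\bar c-\bar t|\le\sqrt2\,\sqrt d\,\varepsilon\,2^\ell\le\alpha\Delta/3 .
\]
The route therefore has length at most $(1+\alpha)|st|$.

\emph{Progress.} A step from $x$ to $y$ gets closer to $t$ if $(y-x)\cdot(t-y)\ge0$. This holds in Phase 2, since $t-y$ is a sum of edges of that phase. It holds for each step of Phase 1 but the last, since by Lemma~\ref{lem:chain}(a) both $y-x$ and $t-y$ are within angle $2\alpha/3$ of $u$. For the last step of Phase 1, from $x$ to $c$, the same lemma gives $|xt|\ge2^{\ell-1}(M-3)>4\cdot2^\ell$, whereas $|ct|\le2^\ell\sqrt{1+d\varepsilon^2}<2\cdot2^\ell$.
\end{proof}

\section{Angle-Monotone Graphs of Width Close to $90^\circ$}
\label{sec:exponent}

We now drop the requirement of stretch factor $1+\alpha$ and study how the size depends on $\alpha$. In this section $d\ge3$, and
\[
m=d-1,\qquad k=\lceil d/2\rceil-1,\qquad\text{so that}\qquad 0\le m-k-1\le k .
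\]
We write $D(x,r)$ for the closed ball with center $x$ and radius $r$. A point $c$ is a \emph{hub} for $s$ and $t$ if $c\in\{s,t\}$ or $\angle sct\ge90^\circ-\alpha$. The path $s,c,t$ then has width $90^\circ+\alpha$.

We will draw hubs from random samples in such a way that every edge we use is witnessed by two Voronoi cells, each containing a ball of radius roughly $\alpha$. Cutting the cells with hyperplanes turns the count of edges into a problem about convex sets in $\R^m$, which we solve first.

\subsection{Two Packings of Convex Sets}

Let $X$ be a convex subset of the unit ball of $\R^m$, and let $x\in X$. We say that $X$ is \emph{$\rho$-thin at $x$} if there is a $k$-dimensional linear subspace $F$ such that
\[
\dist(y-x,F)\le|y-x|/2\qquad\text{for all $y\in X$ with $|y-x|\ge\rho$.}
\]
The next lemma is an elementary analogue, for convex sets, of the quantitative stratification of Cheeger and Naber~\cite{CN}.

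\begin{lemma}\label{lem:thin}
Let $0<\rho\le4$.
\begin{enumerate}
\item[(a)] The points at which $X$ is $\rho$-thin can be covered by $O(\rho^{-k})$ balls of radius $\rho$.
\item[(b)] If $X$ is not $\rho$-thin at $x$ and $D(x,\beta)\subseteq X$, then $X\cap D(x,\max\{\rho,\beta\})$ has volume $\Omega(\rho^{k+1}\beta^{m-k-1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By compactness, we can fix $O(1)$ subspaces of dimension $k$ such that the orthogonal projection onto any $k$-dimensional subspace is within $1/4$, in operator norm, of the projection onto one of them. Take a maximal set of $\rho$-thin points with pairwise distances at least $\rho$. Classify each point by a fixed subspace $F_0$ that approximates its subspace $F$. The difference $v$ of two points in the class of $F_0$ satisfies $\dist(v,F_0)\le3|v|/4$. So the projections of this class onto $F_0$ have pairwise distances at least $\rho/4$, and the class has $O(\rho^{-k})$ points. By maximality, the balls of radius $\rho$ around the chosen points form the required cover.

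(b) We choose vectors $v_1,\dots,v_{k+1}$ of length $\rho$ such that $x+v_i\in X$ and $v_i$ is at distance more than $\rho/2$ from the span of $v_1,\dots,v_{i-1}$. To find $v_i$, take a $k$-dimensional subspace containing that span, take a point $y$ that violates thinness for it, and shorten $y-x$ using convexity. Complete the list with $m-k-1$ vectors of length $\beta$, orthogonal to one another and to $v_1,\dots,v_{k+1}$. The simplex with vertices $x,x+v_1,\dots,x+v_m$ lies in $X$ and has volume at least $(\rho/2)^{k+1}\beta^{m-k-1}/m!$.
\end{proof}

\begin{lemma}\label{lem:packing}
Let $0<\beta\le1\le\Lambda$. Let $\mathcal X$ and $\mathcal Y$ each be a finite family of pairwise disjoint convex subsets of the unit ball of $\R^m$, and consider a simple bipartite graph with vertex classes $\mathcal X$ and $\mathcal Y$. Suppose that for each edge $e$ and each endpoint $X$ of $e$ we are given a ball $D_{e,X}\subseteq X$ of radius at least $\beta$, with the following property.
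\begin{enumerate}
\item[$(*)$] If $e=XY$ and $e'=XY'$ share an endpoint $X$, in either class, then the centers of $D_{e,Y}$ and $D_{e',Y'}$ are at distance at most $\Lambda\diam(D_{e,X}\cup D_{e',X})$.
\end{enumerate}
Then the graph has $O\big(\Lambda^m\beta^{-k}\log(2/\beta)\,(|\mathcal X|+|\mathcal Y|)\big)$ edges.
\end{lemma}
\begin{proof}
Let $\rho(e,X)$ be the smallest integer power $\rho$ of $2$ such that $X$ is $\rho$-thin at the center of $D_{e,X}$. It is at most $4$, because $4$-thinness is vacuous. It exceeds the radius of $D_{e,X}$, because $k<m$. So it takes $O(\log(2/\beta))$ values. Charge each edge $e=XY$ to an endpoint $X$ with $\rho(e,X)\le\rho(e,Y)$.

Fix $X$ and $\rho$, and consider the edges $e$ charged to $X$ with $\rho(e,X)=\rho$. By Lemma~\ref{lem:thin}(a), they fall into $O(\rho^{-k})$ groups, in each of which the centers of the balls $D_{e,X}$ lie in one ball of radius $\rho$. By $(*)$, for the edges $e=XY$ of one group, the centers of the balls $D_{e,Y}$ are within $4\Lambda\rho$ of each other.

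Each such $Y$ is not $(\rho/2)$-thin at the center of $D_{e,Y}$. By Lemma~\ref{lem:thin}(b), it has volume $\Omega(\rho^{k+1}\beta^{m-k-1})$ within distance $\rho$ of that center. The sets $Y$ are disjoint and $\rho>\beta$, so the group has
\[
O\big(\Lambda^m(\rho/\beta)^{m-k-1}\big)=O\big(\Lambda^m(\rho/\beta)^{k}\big)
\]
edges. Thus $O(\Lambda^m\beta^{-k})$ edges are charged for each $X$ and $\rho$.
\end{proof}

\subsection{Graphs on Two Separated Clusters}

The next proof uses the sampling method of Clarkson and Shor~\cite{CS}. Working with Delaunay-like edges that have an angular margin is in the spirit of the stable Delaunay graphs of Agarwal et al.~\cite{AGG}.

\begin{lemma}\label{lem:clusters}
Let $\alpha\ge1/n$. Let $A,B\subseteq S$ lie in the balls of radius $1/100$ around the origin and around $(0,\dots,0,1)$, respectively. There is a graph on $A\cup B$ with
\[
O\big((|A|+|B|)\,\alpha^{-k}\log^{d+k+4}n\big)
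\]
edges in which every $s\in A$ and $t\in B$ are joined through a hub by a path of at most two edges.
\end{lemma}
\begin{proof}
\textbf{Step 1: Nested sets of hubs.}
Fix $s\in A$ and $t\in B$, and put $\omega=(s-t)/|st|$. For $y\in B$ let $v_y=y-t$ and $\omega_y=\omega$. For $y\in A$ let $v_y=y-s$ and $\omega_y=-\omega$. For $0\le\lambda\le1$ define
\[
w(y)=\tfrac\alpha2|v_y|+|v_y|^2,\qquad g_\lambda(y)=v_y\cdot\omega_y-3|v_y|^2+\lambda w(y),
\]
and let $R_\lambda=\{y\in A\cup B:g_\lambda(y)\ge0\}$. These sets contain $s$ and $t$, and they grow with $\lambda$.

Every $c\in R_1$ is a hub. By symmetry we may assume that $c\in B\setminus\{t\}$. Then $v=c-t$ satisfies $v\cdot\omega\ge2|v|^2-\alpha|v|/2$. Both $|st|$ and $|sc|$ lie in $[0.98,1.02]$, so
\[
(s-c)\cdot(t-c)=|v|^2-|st|\,v\cdot\omega\le|st|\,\alpha|v|/2,
\]
and $\cos\angle sct\le0.53\,\alpha\le\sin\alpha$.

Let $\delta=1/(3\lceil\log_2n\rceil)$. The size of $R_\lambda$ cannot double $\lceil\log_2 n\rceil$ times. So we can fix, for each pair $(s,t)$, a value $\lambda\in[0,1-3\delta]$ such that the sets
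\[
R^-=R_\lambda,\qquad R^+=R_{\lambda+3\delta}
\]
satisfy $|R^+|\le2|R^-|$.

\textbf{Step 2: Sampling.}
A \emph{round} with rate $\sigma$ draws two independent subsets $P,T$ of $A\cup B$, each containing each point independently with probability $\sigma$. The round \emph{serves} $(s,t)$ if
\[
P\cap R^+=\{c\}\ \text{ for some } c\in R^-,\qquad\text{and}\qquad T\cap R^+=\emptyset .
\]
In that case we add the edges $sc$ and $ct$, omitting loops. If $1/4<\sigma|R^+|\le1/2$, then $(s,t)$ is served with probability $|R^-|\sigma(1-\sigma)^{2|R^+|-1}\ge1/32$. Run $\lceil100\ln n\rceil$ independent rounds for each rate $\sigma=2^{-i}$, where $1\le i\le\lceil\log_2n\rceil+1$. With probability at least $3/4$, every pair is served. By Markov's inequality, it remains to show that the expected number of distinct edges added in one round is $O(K(|A|+|B|))$, where $K=\alpha^{-k}\log^{d+k+2}n$.

Call a pair $(x,c)$ \emph{admissible} if it has a \emph{witness} $(s,t)\in A\times B$ with
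\[
x\in\{s,t\},\qquad P\cap R^+=\{c\}\subseteq R^-,\qquad T\cap R^+\subseteq\{x\}.
\]
Every edge added in the round comes from an admissible pair. We will prove the following for all $P$ and $T$.

\smallskip
\noindent\emph{Claim. The number of admissible pairs $(x,c)$ with $x\in T$ is $O(K(|P|+|T|))$.}
\smallskip

The admissibility of $(x,c)$ is independent of the event $x\in T$, which has probability $\sigma$. So the claim bounds the expected number of all admissible pairs by $\sigma^{-1}\cdot O(K\sigma(|A|+|B|))$, as required.

\textbf{Step 3: Balls in Voronoi cells.}
By symmetry, it suffices to prove the claim for pairs with $c\in B$. Fix a witness $(s,t)$ for each such pair $(x,c)$. Let $V(c)$ be the open Voronoi cell of $c$ in $P\cap B$. Let $W(x)$ be the open Voronoi cell of $x$ in $T\cap A$ if $x=s$, and in $T\cap B$ if $x=t$.

We tilt $\omega$ slightly towards $c$. Put
\[
\omega'=\omega+(\lambda+\delta)\frac\alpha2\,\frac{v_c}{|v_c|},\qquad o=t+\frac{\omega'}{2(3-\mu)},
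\]
with $\omega'=\omega$ if $c=t$. The parameter $\mu\in[\lambda+\delta,\lambda+2\delta]$ will be chosen in Step 4. For $y\in B$ let
\[
\Phi(y)=(3-\mu)\big(|ot|^2-|oy|^2\big)=v_y\cdot\omega'-(3-\mu)|v_y|^2 .
\]
If $y\notin R^+$, then $\Phi(y)\le g_{\lambda+2\delta}(y)<-\delta w(y)$. If $q\in\{c,t\}$, then $\Phi(q)\ge g_{\lambda+\delta}(q)\ge\delta w(q)$. Moreover, $|qy|\le|v_q|+|v_y|$ gives $w(q)+w(y)\ge|qy|(\alpha+|qt|)/2$. So for such $q$ and $y$, the point $o$ is on the side of $q$ of their bisector, at distance
\[
\frac{|oy|^2-|oq|^2}{2|qy|}=\frac{\Phi(q)-\Phi(y)}{2(3-\mu)|qy|}>\frac{\delta\,(\alpha+|qt|)}{12}
\]
from it. All points of $P\setminus\{c\}$ and $T\setminus\{x\}$ lie outside $R^+$. Taking $q=c$, we obtain
\begin{equation}\label{eq:ballc}
D\big(o,\;\delta(\alpha+|ct|)/12\big)\subseteq V(c).
\end{equation}
If $x=t$, put $o'=o$. If $x=s$, put $o'=s-\omega/(2(3-\mu'))$ with $\mu'\in[\lambda+\delta,\lambda+2\delta]$. In both cases
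\begin{equation}\label{eq:ballx}
D\big(o',\;\delta\alpha/12\big)\subseteq W(x).
\end{equation}
For $x=t$ this is the case $q=t$ above. For $x=s$ it is the same calculation in $A$, with $s$ in place of $t$ and $-\omega$ in place of $\omega'$.

\textbf{Step 4: Cutting the cells with hyperplanes.}
We have $h(\omega)\le-0.96$, $|\bar\omega|\le0.03$ and $|\omega'-\omega|\le\alpha/2\le1/4$. As $\mu$ varies, $1/(2(3-\mu))$ covers a subinterval of $[1/6,1/4]$ of length at least $\delta/18$. We can therefore choose $\mu$ and $\mu'$ so that the heights of $o$ and $o'$ are integer multiples of $\delta/30$. Note that $0.6\le h(o)\le0.9$, and that $0.1\le h(o')\le0.3$ when $x=s$. Both points are within $0.1$ of the vertical axis, and the radii in \eqref{eq:ballc} and \eqref{eq:ballx} are less than $0.1$.

Group the pairs according to whether $x\in A$ or $x\in B$, and according to the horizontal hyperplanes $\Pi\ni o$ and $\Pi'\ni o'$. There are $O(\delta^{-2})$ groups. Fix one, and identify $\Pi$ and $\Pi'$ with $\R^m$ by dropping the last coordinate. Let $\mathcal X$ consist of the sets $W(x)\cap\Pi'$ and $\mathcal Y$ of the sets $V(c)\cap\Pi$ that occur in the group, all restricted to the unit ball. The pairs of the group form a bipartite graph on these families. The sections of the balls \eqref{eq:ballc} and \eqref{eq:ballx} have radius at least $\beta=\delta\alpha/12$. We check that they satisfy $(*)$ with $\Lambda=O(1/\delta)$.

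For a group with $x\in B$ this is immediate, since $o'=o$. Now take two pairs $(s_1,c_1)$ and $(s_2,c_2)$ in a group with $x\in A$. Let $L_i$ be the line through the witness $(s_i,t_i)$, and let $o_i,o_i'$ be the corresponding centers. The line $L_i$ is nearly vertical. It meets $\Pi'$ at $o_i'$, and it meets $\Pi$ within $O(\alpha)$ of $o_i$. The horizontal displacement between $L_1$ and $L_2$ is an affine function of the height.

If $s_1=s_2$, the displacement vanishes at height $h(s_1)$, which is at least $0.09$ below $\Pi'$. Hence
\[
|o_1o_2|=O\big(|o_1'o_2'|+\alpha\big).
\]
If $c_1=c_2=c$, the displacement is $O(|ct_1|+|ct_2|)$ at height $h(c)$, which is at least $0.09$ above $\Pi$. Hence
\[
|o_1'o_2'|=O\big(|o_1o_2|+\alpha+|ct_1|+|ct_2|\big).
\]
Comparing these bounds with the radii in \eqref{eq:ballx} and \eqref{eq:ballc}, respectively, gives $(*)$.

Since $\alpha\ge1/n$, we have $\log(2/\beta)=O(\log n)$. By Lemma~\ref{lem:packing}, the number of pairs in all the groups is
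\[
O\big(\delta^{-2}\,\delta^{-m}\,(\delta\alpha)^{-k}\log n\cdot(|P|+|T|)\big)=O\big(K(|P|+|T|)\big).
\]
This proves the claim and the lemma.
\end{proof}

\subsection{Graphs on Arbitrary Point Sets}

We use the semi-separated pair decomposition in the following form, proved by Abam and Har-Peled~\cite{AH}. For any set $S$ of $n$ points in $\R^d$, there are pairs $(A_i,B_i)$ of disjoint nonempty subsets of $S$ such that
\[
\dist(A_i,B_i)\ge100\diam(A_i),\qquad\sum_i\big(|A_i|+|B_i|\big)=O(n\log n),
\]
and, for any two distinct points of $S$, some pair has one of them in $A_i$ and the other in $B_i$.

\begin{theorem}\label{thm:upper}
Let $d\ge3$. Every set of $n$ points in $\R^d$ has an angle-monotone graph of width $90^\circ+\alpha$ with $O\big(n\log^{3d}n\,/\,\alpha^{\lceil d/2\rceil-1}\big)$ edges. The paths can be chosen to have at most two edges.
\end{theorem}
\begin{proof}
If $\alpha<1/n$, take the complete graph. Otherwise consider one pair $(A,B)$ of the decomposition, and place the origin at a point of $A$. Partition the space into $O(1)$ cones with this apex and angular diameter at most $10^\circ$. Let $B'\ne\emptyset$ be the part of $B$ in one cone, let $b$ be a point of $B'$ nearest to the origin, and put $r=|b|$. Then $A\subseteq D(0,r/100)$.

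Join $b$ to all other points of $A\cup B'$. For $s\in A$ and $t\in B'$ with $|t|\ge2r$,
\[
(b-s)\cdot(t-b)\ge r\big(|t|\cos10^\circ-r\big)-\frac r{100}\cdot\frac{3|t|}2>0,
\]
so $b$ is a hub for $s$ and $t$. Partition the points $t\in B'$ with $|t|<2r$ into $O(1)$ clusters, each within distance $r/100$ of one of its points. After a similarity transformation, Lemma~\ref{lem:clusters} applies to $A$ and each cluster.

Summing over the decomposition gives $O(n\alpha^{-k}\log^{d+k+5}n)$ edges, and $d+k+5\le3d$.
\end{proof}

\subsection{Lower Bounds}

We first show that using more than two edges cannot help much when no hub exists.

\begin{lemma}\label{lem:forced}
Let $\alpha\le1/(2d)$. If $c$ is an interior vertex of a path of width $90^\circ+\alpha$ from $a$ to $b$, then $\cos\angle acb\le2(d+1)\alpha$.
\end{lemma}
\begin{proof}
The unit vectors along the edges have pairwise inner products at least $-\alpha$. By Carath\'eodory's theorem, a point of their convex hull is a convex combination of at most $d+1$ of them, with weights $\lambda_i$, say. Its squared length is at least
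\[
\sum\lambda_i^2-\alpha\Big(1-\sum\lambda_i^2\Big)\ge\frac{1-d\alpha}{d+1}\ge\frac1{2(d+1)} .
\]
So every subpath has stretch factor at most $\sqrt{2(d+1)}$. If the subpaths before and after $c$ have lengths $l_1$ and $l_2$, then $(a-c)\cdot(b-c)\le\alpha\, l_1l_2\le2(d+1)\alpha\,|ac|\,|cb|$.
\end{proof}

The point sets below are quantitative versions of two known examples: the orthogonal circles of Lenz (see~\cite{E}), and the interlocking arcs that give quadratic Gabriel graphs in $\R^3$~\cite{CEG}.

\begin{theorem}\label{thm:lower}
Let $\kappa=2/3$ if $d=3$, and let $\kappa=\lfloor d/2\rfloor-1$ if $d\ge4$. There is a set of $n$ points in $\R^d$ on which every angle-monotone graph of width $90^\circ+\alpha$ has $\Omega(\min\{n^2,n/\alpha^\kappa\})$ edges. In particular, width $90^\circ$ can require $\Omega(n^2)$ edges.
\end{theorem}
\begin{proof}
The last statement follows by taking $\alpha=n^{-2}$. A connected graph has at least $n-1$ edges, so we may assume that $\alpha$ is below a small constant. We construct sets $A$ and $B$ of $\Omega(\alpha^{-\kappa})$ points each such that
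\begin{equation}\label{eq:forced}
\cos\angle acb>2(d+1)\alpha\qquad\text{for all }a\in A,\ b\in B,\ c\in(A\cup B)\setminus\{a,b\}.
\end{equation}
Both constructions are symmetric in $A$ and $B$, so we check only $c\in A$.

\textbf{Case 1: $d\ge4$.} Take the unit spheres of two orthogonal subspaces of dimension $\lfloor d/2\rfloor$. Let $A$ and $B$ be maximal subsets of these spheres with pairwise distances at least $6(d+1)\alpha$. Then $|ab|=|cb|=\sqrt2$, so $\cos\angle acb=|ac|/(2\sqrt2)>2(d+1)\alpha$.

\textbf{Case 2: $d=3$.} Put $L=4\alpha^{1/3}$. Let $A$ and $B$ consist of the points
\[
a(\sigma)=(\sin\sigma,\,0,\,1-\cos\sigma),\qquad b(\tau)=(0,\,\sin\tau,\,\cos\tau),
\]
where $\sigma$ and $\tau$ range over the multiples of $3L^3$ in $[0,L]$. Each set has $\Omega(\alpha^{-2/3})$ points, with pairwise distances at least $2L^3$. We have
\[
|a(\sigma)b(\tau)|^2=1+2(1-\cos\sigma)(1-\cos\tau).
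\]
Let $a=a(\sigma)$, $c=a(\sigma')$ and $b=b(\tau)$. Since $|\cos\sigma-\cos\sigma'|=|ac|\sin\frac{\sigma+\sigma'}2\le L|ac|$, the quantities $|ab|^2$ and $|cb|^2$ differ by at most $L^3|ac|$. By the law of cosines,
\[
\cos\angle acb\ge\frac{|ac|-L^3}{2|cb|}\ge\frac{L^3}4=16\alpha>2(d+1)\alpha .
\]

In either case, keep $N=\min\{|A|,|B|,\lfloor n/2\rfloor\}$ points of each set. Take $\lfloor n/(2N)\rfloor$ translates of this configuration, very far apart, and place any remaining points very far from all of them. For $a,b$ in one translate and $c$ outside it, $\cos\angle acb$ is close to $1$, so the inequality in \eqref{eq:forced} still holds. By Lemma~\ref{lem:forced}, all $N^2$ edges $ab$ of every translate must be present. This gives $\Omega(nN)$ edges.
\end{proof}

\section{Angle-Monotone Graphs with Steiner Points}
\label{sec:steiner}

In this section $d\ge2$ and $0<\gamma\le\pi/2$. We surround each active cube with a patch of a fine lattice. Placing Steiner points according to a quadtree goes back to Bern, Eppstein and Gilbert~\cite{BEG}, and was used for increasing-chord networks by Alamdari et al.~\cite{ACGLP}. What we have to show is that one round of insertions suffices: pairs of Steiner points call for no further Steiner points.

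Let $\eta=\gamma/(10\sqrt d)$ and $\mathcal L_j=\eta2^j\Z^d$. Then $\mathcal L_{j+1}\subseteq\mathcal L_j$, and every point of $\R^d$ is within $\gamma2^j/20$ of $\mathcal L_j$. Here \emph{active} means $2$-active. For an active cube $Q$ of level $j$, let $\Gamma(Q)$ be the set of points of $\mathcal L_j$ within distance $4\cdot2^j$ of $Q$. The vertex set $V$ is the union of $S$ and all the sets $\Gamma(Q)$.

Put $C=20d$ and $\nu=\lceil\log_2(2C)\rceil$. Let $N(Q)\supseteq\Gamma(Q)$ be the set of points of $V\cap\mathcal L_{j-\nu}$ within distance $4C2^j$ of $Q$. For $p\in S$, we also regard $\{p\}$ as an active cube of level $-\infty$, with $\Gamma(\{p\})=N(\{p\})=\{p\}$. The \emph{parent} of an active cube is the smallest active cube that properly contains it. For each active cube $Q$, we join all pairs of points in $N(Q)$, and if $Q$ has a parent $Q'$, we join all pairs in $N(Q)\cup N(Q')$. Call the resulting graph $\mathcal G$.

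\begin{lemma}\label{lem:straight}
Let $Q\subseteq Q'$ be active cubes, and let $s\in\Gamma(Q)$ and $y\in N(Q')$ be distinct. Then $\mathcal G$ has a path from $s$ to $y$ whose edges are all within angle $\gamma/4$ of $y-s$.
\end{lemma}
\begin{proof}
Let $Q=Q^0,Q^1,\dots$ be the successive parents, with levels $j_0<j_1<\cdots$. Let $b$ be the smallest index with $y\in N(Q^b)$. If $b\le1$, then $sy$ is an edge, so assume $b\ge2$.

Let $1\le i<b$. The point $y$ lies in $V\cap\mathcal L_{j_i-\nu}$ but not in $N(Q^i)$, so $\dist(y,Q^i)>4C2^{j_i}$. On the other hand, $\dist(s,Q^i)\le4\cdot2^{j_0}\le2\cdot2^{j_i}$. Hence $|sy|\ge2\cdot2^{j_i}$. Take the point of the segment $sy$ at distance $2^{j_i}$ from $s$, and round it to a nearest point $x_i$ of $\mathcal L_{j_i}$. Then $x_i\in\Gamma(Q^i)$, so $s,x_1,\dots,x_{b-1},y$ is a path in $\mathcal G$.

Before rounding, the ends of an edge lie on $sy$ at distances $r$ and $r'\ge2r$ from $s$. Rounding changes the edge vector by at most $\gamma r'/10\le\gamma(r'-r)/5$. So it changes its direction by at most $\arcsin(\gamma/5)\le\gamma/4$.
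\end{proof}

\begin{theorem}\label{thm:steiner}
The graph $\mathcal G$ has $O(n/\gamma^d)$ vertices and $O(n/\gamma^{2d})$ edges. Any two distinct vertices $s,t\in V$ are joined by a path whose edges are all within angle $\gamma/2$ of $t-s$. In particular, $\mathcal G$ is angle-monotone of width $\gamma$.
\end{theorem}
\begin{proof}
The size bounds follow from Lemma~\ref{lem:active} and $|N(Q)|=O(\gamma^{-d})$. Let $s\in\Gamma(Q)$ and $t\in\Gamma(Q')$, where $Q$ and $Q'$ have levels $j$ and $j'$. By symmetry assume that $j\le j'$. Choose $p\in S\cap Q$ and $q\in S\cap Q'$. Then
\[
|sp|,\;|tq|\le(4+\sqrt d)\,2^{j'}\le C2^{j'}/4 .
\]

\textbf{Case 1: $|pq|\ge C2^{j'}$.} Here $p\ne q$, even when $j'=-\infty$, since then $p=s$ and $q=t$. Choose $i$ with $2^i\le|pq|<2^{i+1}$. The cubes $Q_i(p)$ and $Q_i(q)$ are active, and they contain $Q$ and $Q'$, respectively, because $i>j'$.

Let $y$ be a point of $\mathcal L_i$ nearest to the midpoint of $st$. That midpoint is within $3|pq|/4$ of both $p$ and $q$, so $y\in\Gamma(Q_i(p))\cap\Gamma(Q_i(q))$. Since $|st|\ge|pq|/2\ge2^{i-1}$, the point $y$ is within $\gamma|st|/10$ of the midpoint. Thus $y-s$ and $t-y$ are both within angle $\gamma/4$ of $t-s$. Lemma~\ref{lem:straight} gives paths from $s$ to $y$ and from $t$ to $y$. Follow the first, and then the second in reverse.

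\textbf{Case 2: $|pq|<C2^{j'}$.} Now $j'$ is finite. Since $Q'$ is active, there are $q_1\in S\cap Q'$ and $q_2\in S$ with $2^{j'}\le|q_1q_2|\le2^{j'+1}$. Both are within $2C2^{j'}$ of $p$, and one of them is at distance at least $2^{j'-1}$ from $p$. So $Q_i(p)$ is active for some $i$ with $j'-1\le i\le j'+\nu$. Replacing $i$ by $\max\{i,j\}$ preserves these properties and ensures that $Q\subseteq Q_i(p)$.

We have $t\in\mathcal L_{j'}\subseteq\mathcal L_{i-\nu}$ and $|tp|\le2C2^{j'}\le4C2^i$. Hence $t\in N(Q_i(p))$, and Lemma~\ref{lem:straight} gives the path.
\end{proof}

\section{Open Questions}
\begin{enumerate}
\item What is the exponent of $1/\alpha$ in $f_d(n,\alpha)$ for odd $d$? For $d=3$ it lies between $2/3$ and $1$.
\item Can the polylogarithmic factor in Theorem~\ref{thm:upper} be removed if paths may have more than two edges?
\item Can the guarantees of Theorem~\ref{thm:route} be achieved, with the same size, by an algorithm that does not read the source?
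\end{enumerate}

\end{document}
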